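\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\hatM}{\widehat{M}}

\begin{document}

\title[Geometric limits and linking numbers]{Geometric limits of horseshoe
mapping tori and linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bonnot, de Carvalho, Gonz\'alez-Meneses and Hall showed that a certain family
  of pseudo-Anosov braids $\beta_q$ behaves in two opposite ways as $q\to0$:
  the associated sphere homeomorphisms have a single limit, while their
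  hyperbolic mapping tori have infinitely many geometric limits. We give a
  short proof, which needs neither link diagrams nor a computer. The limits we
  consider are complements of three-component links. The greatest common
  divisor of two of the linking numbers is a topological invariant of the
  complement, and it takes infinitely many values.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the extent to which the dynamics of a surface homeomorphism
controls the geometry of its mapping torus. A braid $\beta\in B_N$ determines a
mapping class of the sphere with $N+1$ marked points, one of which is~$\infty$.
Two theorems of Thurston apply to such classes.
\begin{itemize}
  \item A mapping class which is neither periodic nor reducible has a
  pseudo-Anosov representative, and no power of such a class fixes the isotopy
  class of an essential simple closed curve~\cite{Th88,FM}. We then call the
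  class, and the braid, pseudo-Anosov, and write $\varphi_\beta$ for the
  representative.

  \item The mapping torus of a pseudo-Anosov class, with the marked points
  removed, has a complete hyperbolic metric of finite volume~\cite{ThII,Otal},
  which is unique by Mostow--Prasad rigidity. For a braid~$\beta$, this mapping
  torus is the complement $M_\beta$ in~$S^3$ of the closed braid and its
  axis~$A$.
\end{itemize}

Let $\beta_q$, for $q\in\Q\cap(0,1/3]$, be Hall's NBT braids~\cite{Hall}, whose
definition is recalled in Section~\ref{sec:braids}. Put
$\varphi_q=\varphi_{\beta_q}$ and $M_q=M_{\beta_q}$. Fractions $m/n$ are always
in lowest terms, with $m,n>0$. We prove the main theorem of Bonnot, de
Carvalho, Gonz\'alez-Meneses and Hall~\cite{BCGH} in the following explicit
form.

\begin{theorem}\label{thm:main}
  \mbox{}
  \begin{enumerate}[(a)]
    \item After suitable conjugations, $\varphi_q$ converges uniformly to the
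    tight horseshoe map $\varphi_0$ as $q\to0$.

    \item For each $q=m/n\le 1/3$, the manifolds $M_{m/(n+km)}$ converge
    geometrically, as $k\to\infty$, to a hyperbolic $3$-manifold $\hatM_q$ of
    finite volume.

    \item The manifolds $\hatM_{m/(4m-2)}$, for $m=3,5,7,\dots$, are pairwise
    non-homeomorphic.
  \end{enumerate}
  In particular, infinitely many distinct hyperbolic $3$-manifolds of finite
  volume occur as geometric limits of sequences $M_{q_k}$ with $q_k\to0$.
\end{theorem}

Part~(a) is deduced in~\cite{BCGH} directly from a theorem of Boyland, de
Carvalho and Hall~\cite{BCH}, and we do the same. The work in~\cite{BCGH} lies
on the $3$-manifold side, and most of it goes into showing that there are
infinitely many limits. The authors do this by realizing a sequence of the
limits as Dehn fillings of one further manifold. That manifold comes from a
$10$-braid found by experiment and shown to be pseudo-Anosov by software, and
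the fillings are identified by a long series of surgery moves, ending with a
conjugacy extrapolated from computer calculations.

We replace that whole step by a calculation with linking numbers. The manifold
$\hatM_{m/n}$ is the complement of a link with linking numbers $1$, $m$ and
$n+2$, and its first homology, together with the peripheral subgroups,
determines $\gcd(m,n+2)$. Although $m$ is coprime to~$n$, it can divide~$n+2$,
and this gives~(c). Peripheral homology is of course a classical invariant: the
only new point is that it separates these limits.

The manifolds $\hatM_q$ are taken from~\cite{BCGH}. So is the strategy for~(b),
which is to add a fixed string, rule out reducing curves, and twist about the
new string in the manner of~\cite[Chapter~9]{Rolfsen}. We carry it out in
coordinates, after writing $\beta_q$ as a $1$-bridge braid in the sense of
Gabai~\cite{Gabai}. No result proved in~\cite{BCGH} is assumed.

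\medskip

Geometric convergence will come from Thurston's Hyperbolic Dehn Surgery Theorem
(\cite[Chapters~4 and~5]{Notes}, \cite[Chapter~E]{BP}), in the following form.

\begin{theorem}\label{thm:surgery}
  Let $X$ be a complete orientable hyperbolic $3$-manifold of finite volume,
  and let $s_0,s_1,\dots$ be pairwise distinct slopes on one of its cusps. Then
  the Dehn fillings $X(s_k)$ are hyperbolic for large~$k$ and, with suitable
  base points, converge geometrically to~$X$.
\end{theorem}

\section{The braids $\beta_q$ as $1$-bridge braids}
\label{sec:braids}

Braid words are read from left to right, and in $\sigma_j$ the string in
position~$j$ crosses over the string in position $j+1$. Each permutation is
induced by a unique positive braid in which no two strings cross more than
once, called its \emph{positive permutation braid}.

\begin{definition}[The braids $\beta_q$]
  For $q=m/n\le1/3$, let $N=n+2$, and let $\beta_q\in B_N$ be the positive
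  permutation braid of
  \begin{equation}\label{eq:perm}
    \pi_q(j)=
    \begin{cases}
      j+m       & \text{if } 1\le j\le n-3m+1,\\
      j+m+1     & \text{if } n-3m+2\le j\le n-2m+1,\\
      2n-2m+4-j & \text{if } n-2m+2\le j\le n-m+1,\\
      n-2m+2    & \text{if } j=n-m+2,\\
      n+3-j     & \text{if } n-m+3\le j\le n+2.
    \end{cases}
  \end{equation}
\end{definition}

Hall showed that $\pi_q$ is an $N$-cycle and that $\beta_q$ is pseudo-Anosov
\cite[Theorem~2.1 and the proof of Theorem~2.3]{Hall}. In~\cite{BCGH} this braid
is called $\beta'_q$, and $\beta_q$ denotes a conjugate of it. Only the
conjugacy class matters in Theorem~\ref{thm:main}, and we choose another
representative. Put
\[
  \tau=\sigma_{2m}\cdots\sigma_2\sigma_1
  \qquad\text{and}\qquad
  \delta_N=\sigma_{N-1}\cdots\sigma_2\sigma_1 .
\]

\begin{lemma}\label{lem:word}
  The braid $\beta_q$ is conjugate to $\tau\delta_N^m$.
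\end{lemma}

\begin{proof}
  Let $\rho=\sigma_{n-m+1}\sigma_{n-m}\cdots\sigma_{n-3m+2}$, which moves the
  string in position $n-m+2$ to the left by $2m$ places. Let $E$ be the
  positive permutation braid which sends the last $m$ strings, in reverse
  order, to the first $m$ positions, and shifts the others $m$ places to the
  right. Let $\Delta$ be the positive half twist on the last $m$ strings.

  The product $\rho E\Delta$ induces $\pi_q$. Divide its strings into five
  blocks according to the cases of~\eqref{eq:perm}. The crossings of $\rho$ are
  between the fourth block and the second and third; those of $E$ all involve
  the fifth block; and those of $\Delta$ are within the third block. So no two
  strings cross twice, and $\beta_q=\rho E\Delta$.

  The braids $\Delta$ and $\rho$ commute, since they involve disjoint sets of
  positions. Also $\Delta E=\delta_N^m$, since each side carries the last $m$
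  strings beneath the others to the first $m$ positions and gives them one full
  twist. Hence $\Delta\beta_q\Delta^{-1}=\rho\delta_N^m$. Finally
  $\delta_N\sigma_{j+1}\delta_N^{-1}=\sigma_j$ for $1\le j\le N-2$, so
  conjugation by $\delta_N^{n-3m+1}$ turns $\rho$ into~$\tau$.
\end{proof}

\section{Convergence of the pseudo-Anosov maps}

Fold the top and right sides of the square $[0,1]^2$ at their midpoints. Cut
each of the other two sides into segments of lengths $1/2,1/4,\dots$
accumulating at the origin, fold each segment at its midpoint, and identify all
of the segment endpoints with the origin. The quotient is a sphere~$S$
(see~\cite{CH}), and the \emph{tight horseshoe map} $\varphi_0$ is the
homeomorphism of $S$ induced by
\[
  (x,y)\mapsto
  \begin{cases}
    (2x,\,y/2)     & \text{if } x\le1/2,\\
    (2-2x,\,1-y/2) & \text{if } x>1/2.
  \end{cases}
\]
We quote the following result of Boyland, de Carvalho and
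Hall~\cite[Theorems~5.19 and~5.31]{BCH}, in the form in which it is also quoted
in~\cite{BCGH}.

\begin{theorem}\label{thm:family}
  There are homeomorphisms $\chi_t$ of $S^2$, depending continuously on
  $t\in(\sqrt2,2]$, such that $\chi_2$ is topologically conjugate to
  $\varphi_0$ and each $\varphi_q$ is topologically conjugate to some
  $\chi_{t(q)}$, where $t(q)\to2$ as $q\to0$.
\end{theorem}

Choose a homeomorphism $g\colon S\to S^2$ with $g^{-1}\chi_2g=\varphi_0$. Then
$g^{-1}\chi_{t(q)}g$ is conjugate to $\varphi_q$ and tends uniformly to
$\varphi_0$ as $q\to0$. This is Theorem~\ref{thm:main}(a).

\section{Geometric limits of the mapping tori}

Fix $q=m/n\le1/3$ and $N=n+2$. Identify $S^3\setminus A$ with $\C\times\R/\Z$,
with coordinates $(re^{2\pi i\theta},t)$, so that closed braids are transverse
to the planes on which $t$ is constant. Let
\[
  R=\{0\}\times\R/\Z
  \qquad\text{and}\qquad
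  V=S^3\setminus(A\cup R)=(\C\setminus\{0\})\times\R/\Z .
\]
The coordinates $(\theta,t)$ identify $H_1(V)$ with $\Z^2$, the classes $(1,0)$
and $(0,1)$ being meridians of $R$ and $A$ respectively. We use the same
coordinates for slopes on the tori on which $r$ is constant.

Base our braids at the set $P$ of points $e^{2\pi ij/N}$, $1\le j\le N$. Then
$\sigma_j$ is the anticlockwise half twist about the circular arc from the
$j$th point to the next, and $\delta_N$ is the rigid rotation of $P$ through
$2\pi/N$. The closure of $\delta_N^m$ is therefore the torus link
\[
  L=\{\,r=1,\ N\theta-mt\in\Z\,\}.
\]
Let $U\subset V$ be a thin ball around the arc
$\{r=1,\ t=0,\ 1/N\le\theta\le(2m+1)/N\}$. We take $U$ to lie in the sector
$0<\theta<(2m+2)/N$, and to meet $L$ in $2m+1$ parallel strings. Replacing
these strings by the braid $\tau$ gives the closure $K$ of $\tau\delta_N^m$,
which is a knot because $\pi_q$ is cyclic. Since $K$ and $L$ differ only inside
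a ball,
\begin{equation}\label{eq:class}
  [K]=[L]=(m,N)\in H_1(V).
\end{equation}

\begin{definition}[The manifolds $\hatM_q$]
  Let $\hatM_q=V\setminus K=S^3\setminus(A\cup R\cup K)$.
\end{definition}

\begin{lemma}\label{lem:hyp}
  The manifold $\hatM_q$ is hyperbolic and of finite volume.
\end{lemma}

\begin{proof}
  It is the mapping torus of a homeomorphism $f$ of the sphere with marked
  points $P\cup\{0,\infty\}$, which fixes $0$ and $\infty$ and permutes $P$
  cyclically. By Lemma~\ref{lem:word}, the class of $f$ becomes pseudo-Anosov
  when the marked point $0$ is forgotten. It is therefore not periodic, and we
  need only show that it is not reducible.

  Suppose that $c$ is a curve of a reducing system. After an isotopy of $f$, we
  may assume that $f(c)$ is disjoint from $c$. Since the class of $c$ is
  periodic, $c$ becomes inessential when $0$ is forgotten. Hence it bounds a
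  disk $D$ containing $0$ and exactly one other marked point~$p$. The disks $D$
  and $f(D)$ have disjoint boundaries and both contain $0$. They do not cover
  the sphere, as together they contain at most three marked points. So they are
  nested. It follows that $f(p)=p$, whence $p=\infty$, and that $f(c)$ is
  isotopic to~$c$.

  After a further isotopy, $f$ preserves the disk complementary to $D$, which
  contains $P$ but neither $0$ nor $\infty$. The suspension of this disk is a
  solid torus in $V$ around which $K$ winds $N$ times. Thus $[K]$ is divisible
  by $N$ in $H_1(V)$. This contradicts~\eqref{eq:class}, because $0<m<N$.
\end{proof}

\begin{theorem}\label{thm:fill}
  For each $k\ge0$, Dehn filling the cusp $R$ of $\hatM_q$ along the slope
  $(1,-k)$ gives $M_{m/(n+km)}$.
\end{theorem}

\begin{proof}
  Since $2m+2<N$, there is a continuous non-decreasing function
  $h\colon\R\to\R$ which vanishes on $[0,(2m+2)/N]$ and satisfies
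  $h(\theta+1)=h(\theta)+1$. The shear
  \[
    H(r,\theta,t)=(r,\,\theta,\,t+kh(\theta))
  \]
  is a homeomorphism of $V$ which is the identity on $U$. Put $N'=N+km$ and
  $\theta'=(N\theta+kmh(\theta))/N'$. The map $\theta\mapsto\theta'$ is an
  orientation-preserving homeomorphism of $\R/\Z$, so we may use $\theta'$ as
  the angular coordinate on~$\C$. In this coordinate
  \[
    H(L)=\{\,r=1,\ N'\theta'-mt\in\Z\,\},
  \]
  which is the closure of $\delta_{N'}^m$. On $U$ we have
  $\theta'=N\theta/N'$, so $U$ surrounds the first $2m+1$ strings of this
  braid, and $H(K)$ is the closure of $\tau\delta_{N'}^m$. By
  Lemma~\ref{lem:word}, applied to $m/(n+km)$, the complement of $H(K)$ in
  $\C\times\R/\Z$ is $M_{m/(n+km)}$.

  This complement is obtained from $V\setminus H(K)$ by putting back $R$, that
  is, by filling along the slope $(1,0)$. The homeomorphism $H^{-1}$ takes
  $V\setminus H(K)$ to $\hatM_q$, and takes this slope to $(1,-k)$.
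\end{proof}

The slopes $(1,-k)$ are pairwise distinct, so Lemma~\ref{lem:hyp} and
Theorem~\ref{thm:surgery} give Theorem~\ref{thm:main}(b):

\begin{corollary}
  The manifolds $M_{m/(n+km)}$ converge geometrically to $\hatM_{m/n}$ as
  $k\to\infty$.
\end{corollary}

\section{Distinguishing the limit manifolds}

Let $X$ be a hyperbolic $3$-manifold of finite volume. For distinct cusps $e$
and $e'$ of $X$, let $G(e,e')$ be the quotient of $H_1(X;\Z)$ by the subgroup
generated by all loops in these two cusps. A homeomorphism takes ends to ends,
so the unordered list of the groups $G(e,e')$, up to isomorphism, is a
topological invariant of~$X$.

\begin{theorem}\label{thm:gcd}
  For $X=\hatM_{m/n}$ we have
  \[
    G(A,R)\cong\Z/\gcd(m,n+2)\Z
    \qquad\text{and}\qquad
    G(A,K)=G(R,K)=0 .
  \]
  Hence $\gcd(m,n+2)$ is a topological invariant of $\hatM_{m/n}$.
\end{theorem}

\begin{proof}
  The group $H_1(X;\Z)$ is free abelian on the meridians $\mu_A$, $\mu_R$ and
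  $\mu_K$, and each cusp contributes its meridian and its longitude. The link
  $A\cup R$ is a Hopf link, and~\eqref{eq:class} gives $\lk(R,K)=m$ and
  $\lk(A,K)=N$. Up to signs, which do not affect the calculation, the
  longitudes are therefore
  \[
    \lambda_A=\mu_R+N\mu_K,\qquad
    \lambda_R=\mu_A+m\mu_K,\qquad
    \lambda_K=N\mu_A+m\mu_R .
  \]
  Killing $\mu_A,\lambda_A,\mu_R,\lambda_R$ leaves the cyclic group generated
  by $\mu_K$ with relations $N\mu_K=m\mu_K=0$. On the other hand, each of the
  triples $\{\mu_A,\lambda_A,\mu_K\}$ and $\{\mu_R,\lambda_R,\mu_K\}$ generates
  the whole of $H_1(X;\Z)$.
\end{proof}

\begin{corollary}
  The manifolds $\hatM_{m/(4m-2)}$, for odd $m\ge3$, are pairwise
  non-homeomorphic.
\end{corollary}

\begin{proof}
  The integer $n=4m-2$ is coprime to $m$ and is at least $3m$, so
  $\hatM_{m/n}$ is defined. Its invariant is $\gcd(m,4m)=m$.
\end{proof}

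This is part~(c), and the proof of Theorem~\ref{thm:main} is complete.

\begin{remark}
  Our $\hatM_{m/(3m+\ell)}$, for $0\le\ell<m$, is denoted $\hatM_\nu$
  in~\cite{BCGH}, with $\nu=\ell/m$. We have used the parameters
  $\nu=(m-2)/m$, whereas~\cite{BCGH} uses $\nu=(m-1)/m$, for which the
  invariant is $\gcd(m,4m+1)=1$. The surgery argument of that paper shows in
  addition that the latter manifolds themselves converge to a manifold with
  four cusps. That fact serves there as the means of finding infinitely many
  limits. It is neither needed nor reproved here.
\end{remark}

\end{document}
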